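# Closed p-elasticae in the sphere and the spherical affine isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the closed critical curves of $\int(\kappa^p+\lambda)\,ds$ with positive curvature in $\mathbb S^2$, for all $0<p\le 2/3$ and all $\lambda\in\mathbb R$. The case $p=1/2$ proves a conjecture of Musso and Pámpano. The bound $2/3$ is sharp: beyond it, embedded non-circular solutions appear and uniqueness fails. We also solve the corresponding maximization problem in every dimension. This proves the conjecture of Besau and Werner that geodesic balls uniquely maximize the floating area, and all $L_r$-floating areas with $r\ge1$, among spherical convex bodies of given volume.

## 1. Introduction

D. Bernoulli proposed the problem of finding the extrema of $\int\kappa^p\,ds$. Throughout, $0<p<1$ and $q=1-p$. A unit-speed curve in $\mathbb S^2$ with geodesic curvature $\kappa>0$ is a *$(p,\lambda)$-elastica* if
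$$
(p\kappa^{p-1})_{ss}+p\kappa^{p-1}-\kappa\,(q\kappa^p+\lambda)=0. \tag{1}
$$
This is the Euler–Lagrange equation of $\int(\kappa^p+\lambda)\,ds$, where $\lambda$ is the multiplier of the length constraint. We ask which solutions are closed, and which curves maximize the functional.

### Previous results

**Closed solutions.**

- For $\lambda=0$, Gruber, Pámpano and Toda [GPT] constructed an infinite family for every $p\in(0,1)$. Montaldo, Oniciuc, Ratto and Siffert [MORS] recently showed that this family is complete for $p=(k-2)/(k+1)$, $k\ge3$. They reduce the question to a monotonicity theorem of Otsuki.
- Yang and Qu [YQ] described the closed extremals of $\int\kappa^{1/3}ds$, also with fixed enclosed area. That problem is polar to our case $p=2/3$ and leads to elliptic integrals.
- For $p=1/2$ and every $\lambda$, Musso and Pámpano [MP] constructed infinitely many closed solutions. On numerical evidence they conjectured that the period map is strictly monotone, which would make their list complete [MP, Remark 3.4]. They present their work as a first step towards all exponents $p=1/k$.

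**Maximizers.** A *convex body* $K\subset\mathbb S^d$ is a closed convex set with interior points that lies in an open hemisphere. Let $\mathcal K$ be the generalized Gauss–Kronecker curvature of $\partial K$, let $C_K$ be a geodesic ball with the same volume as $K$, and put
$$\mathcal B_\alpha(K)=\int_{\partial K}\mathcal K^\alpha\,\mathrm dA .$$
For $\alpha=1/(d+1)$ this is the *floating area*, the spherical version of Blaschke's affine surface area. For $\alpha=r/(d+r)$ it is the $L_r$-floating area.

Besau and Werner conjectured that $\mathcal B_\alpha(K)\le\mathcal B_\alpha(C_K)$, first for $r=1$ [BW1, Conjecture 7.5] and then for all $r\ge1$ [BW2]. The following cases were known:

- smooth centrally symmetric bodies in $\mathbb S^2$ [BHLL];
- curves in $\mathbb S^2$, assuming that a maximizing curve exists [YQ];
- for $d\ge3$, bodies that lie in a ball of radius $\arctan\sqrt{d(d-2)}$, or contain a ball of radius $\arctan\sqrt d$, about a distinguished centre [BW2].

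### New results

Let $\kappa_0$ be the unique positive root of $p\kappa^{p-2}-q\kappa^p=\lambda$, and set
$$
\sigma=\sigma(p,\lambda)=\Big(1+\frac1{q(1+\kappa_0^2)}\Big)^{-1/2}\in(0,1).
$$
Every $(p,\lambda)$-elastica lies in an open hemisphere (§2). A non-circular closed one, traversed once, has *type $(m,n)$* if its central projection has turning number $m$ and it consists of $n$ least periods of its curvature.

**Theorem A (classification).** *Let $0<p\le2/3$ and $\lambda\in\mathbb R$. Up to isometries and multiple coverings, the closed $(p,\lambda)$-elasticae are:*

1. *the circle of curvature $\kappa_0$;*
2. *exactly one curve of type $(m,n)$ for each pair of coprime positive integers with $\frac12<\frac mn<\sigma(p,\lambda)$.*

*The circle is the only embedded one.*

This proves the conjecture of [MP] and covers every exponent $1/k$, $k\ge2$.

**Theorem B (sharpness).** *Let $2/3<p<1$, and let $\lambda$ be large enough that $\kappa_0^2<(3p-2)/(3q)$, or equivalently $\sigma<1/2$. For every integer $n$ with $2\le n<1/\sigma$ there is an embedded non-circular closed $(p,\lambda)$-elastica of type $(1,n)$. Moreover, infinitely many types are realized by at least two non-congruent $(p,\lambda)$-elasticae.*

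**Theorem C (the Besau–Werner conjecture).** *Let $d\ge2$ and $\frac1{d+1}\le\alpha<1$. Every convex body $K\subset\mathbb S^d$ satisfies*
$$\mathcal B_\alpha(K)\le \mathcal B_\alpha(C_K),$$
*with equality if and only if $K$ is a geodesic ball. For each $0<\alpha<\frac1{d+1}$ the inequality fails for some $K$.*

By polarity, Theorem C solves Bernoulli's maximization problem with the same threshold $2/3$.

**Corollary D.** *Let $0<p\le2/3$. A smooth simple closed curve in $\mathbb S^2$ with $\kappa>0$ and length $L$ satisfies*
$$\int\kappa^p\,ds\le L^{1-p}(4\pi^2-L^2)^{p/2},$$
*with equality if and only if it is a circle. For each $p\in(2/3,1)$ the inequality fails for some such curve.*

We do not determine the exact number of closed solutions of each type when $p>2/3$ and $\lambda\ne0$.

### Method

For general $p$ the period map is not an elliptic integral. We express its derivative as the derivative of a different period integral, whose data are quadratic polynomials times a power. For that integral, an argument in the spirit of Schaaf's monotonicity criterion [Sch] ends in a sum of three terms. All three are nonnegative exactly when $p\le 2/3$.

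For Theorem C we work, as in [BW2], in the chart of Gao, Hug and Schneider [GHS]. The new step is a three-factor Hölder inequality, after which Jensen's inequality applies with no restriction on $K$.

## 2. The period map

In this section $p\in(0,1)$ and $\lambda\in\mathbb R$ are arbitrary. The reduction to a quadrature is standard; compare [MP, GPT].

Let $T=\gamma_s$ and $N=\gamma\times T$, so that $T_s=-\gamma+\kappa N$ and $N_s=-\kappa T$. Put
$$
b=\frac{2q}{p},\qquad \beta=b-1=\frac{2-3p}{p},
$$
$$
x=\kappa^p,\qquad u=p\kappa^{p-1}=px^{-b/2},\qquad v=qx+\lambda,\qquad P=x+\lambda,\qquad w=u_s .
$$
Then
$$
dv=-\kappa\,du,\qquad P=v+px=v+\kappa u, \tag{2}
$$
and (1) reads $w_s=\kappa v-u$. It follows that $J=u\gamma+wT+vN$ is a constant vector. With $R=|J|$,
$$
w^2=R^2-V(x),\qquad V=u^2+v^2=p^2x^{-b}+(qx+\lambda)^2 .
$$

Equation (1) is Newton's equation $u_{ss}=-\frac12\,dV/du$. As a function of $x\in(0,\infty)$, $V$ has positive second derivative and tends to $\infty$ at both ends. Its minimum $R_0^2$ is attained where $u=\kappa v$, that is, at $\kappa=\kappa_0$. Thus $R=R_0$ gives the circle.

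Each $R>R_0$ gives exactly one solution of (1), up to a shift of $s$. It is periodic, with least period $\omega$, and $x$ oscillates between the two simple zeros $x_-<x_+$ of $R^2-V$. Let $\gamma_R$ be the corresponding curve. Different values of $R$ give different ranges of curvature, hence non-congruent curves.

Since $|N\cdot J|=|v|<R$, the longitude $\phi$ of $N$ about the axis $J$ is well defined. Using $N\times N_s=\kappa\gamma$, we find
$$
\phi_s=\frac{(J/R)\cdot(N\times N_s)}{1-v^2/R^2}=\frac{R\kappa u}{R^2-v^2}>0 .
$$
As $\kappa\,ds=|dv|/|w|$, the increase of $\phi$ over one period is the *period map*
$$
\Theta(R)=2\int_{\{V<R^2\}}\frac{R\,u\,dv}{(R^2-v^2)\sqrt{R^2-V}} . \tag{3}
$$

**Lemma 1.** *The curve $\gamma_R$ is closed if and only if $\Theta(R)/2\pi$ is rational. If $\Theta(R)/2\pi=m/n$ in lowest terms, then $\gamma_R$ has type $(m,n)$, and it is embedded if and only if $m=1$.*

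*Proof.* Shifting $s$ by $\omega$ moves the Frenet frame by a fixed rotation. This rotation fixes $J$, so it is the rotation about $J$ through the angle $\Theta$. Every period of $\gamma_R$ is a multiple of $\omega$. This gives the closing condition and the least period $n\omega$.

Since $\gamma\cdot J=u>0$, the curve lies in the open hemisphere centred at $J/R$. The tangent of its central projection lies in $\operatorname{span}(\gamma,T)\cap J^\perp$, so it is orthogonal to the component of $N$ in $J^\perp$. Hence $\phi$ is the normal angle of the projected curve. That curve is therefore locally strictly convex, with turning number $n\Theta/2\pi=m$. Such a closed plane curve is simple exactly when $m=1$. ∎

**Lemma 2.** *(a) $\Theta(R)\to2\pi\sigma$ as $R\downarrow R_0$.*

*(b) For $R>\max(R_0,|\lambda|)$,*
$$\int_{R_0}^R\Theta(t)\,dt=\pi(R-\lambda)-\delta(R),$$
*where $\delta(R)>0$ and $\delta(R)\to0$ as $R\to\infty$.*

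*Proof.* (a) At the minimum of $V$ we have $v=u/\kappa_0$, and so
$$\frac{R_0u}{R_0^2-v^2}=\frac{\sqrt{1+\kappa_0^2}}{\kappa_0},\qquad \frac{V''}{2}=q^2+\frac{q(1+q)}{\kappa_0^2}.$$
The integral $\int_{x_-}^{x_+}(R^2-V)^{-1/2}dx$ tends to $\pi(V''/2)^{-1/2}$. Substituting in (3), with $dv=q\,dx$, gives (a).

(b) Regard $u$ as a function of $v\in(\lambda,\infty)$. It is positive and decreases to $0$. The integrand of (3) equals $\partial_R\arccos\big(u/\sqrt{R^2-v^2}\big)$. Tonelli's theorem therefore gives the stated formula, with
$$
\delta(R)=2\int_\lambda^R\arcsin\min\Big\{1,\frac{u(v)}{\sqrt{R^2-v^2}}\Big\}\,dv>0 .
$$
Fix $v_1>\lambda$. The contribution of $(\lambda,v_1)$ tends to $0$ by dominated convergence. Since $\arcsin t\le\pi t/2$, the rest is at most $\pi^2u(v_1)$. Now let $v_1\to\infty$. ∎

## 3. Monotonicity of the period map

**Theorem 3.** *If $0<p\le 2/3$, then $\Theta'(R)<0$ for every $\lambda\in\mathbb R$ and every $R>R_0$.*

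Fix $R>R_0$. On the bounded interval $I=\{x>0:|v|<R\}$, define
$$G(x)=x^b(R^2-v^2).$$
Then $R^2-V=x^{-b}(G-p^2)$. The function $G$ tends to $0$ at both ends of $I$, and $(\log G)''<0$. So $G$ has a single critical point $x_*$, a nondegenerate maximum with value $G_*>p^2$. For $0<c<G_*$ put
$$
\tau(c)=\int_{\{G>c\}}\frac{P\,x^\beta\,dx}{\sqrt{G-c}} .
$$
Theorem 3 follows from the next two lemmas, since $p\le2/3$ means $\beta\ge0$.

**Lemma 4.** *For every $p\in(0,1)$, the function $\Theta$ is real analytic and $\Theta'(R)=-4q\,\tau'(p^2)$.*

*Proof.* In a thin complex neighbourhood of $[x_-,x_+]$, the function $A=R^2-v^2$ has no zeros, and $R^2-V$ vanishes only at $x_\pm$. So $w=\sqrt{R^2-V}$ is single-valued there off the segment. For a suitably oriented loop around the segment,
$$\Theta=\oint\frac{Ru\,dv}{Aw}.$$
The same loop serves for all nearby $R$. Hence $\Theta$ is analytic, and we may differentiate under the integral sign.

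Using $A=u^2+w^2$, we compute
$$
\partial_R\Big(\frac{Ru}{Aw}\Big)dv=-u\Big(\frac{R^2+v^2}{A^2w}+\frac{R^2}{Aw^3}\Big)dv,
$$
$$
d\Big(\frac{uv}{Aw}\Big)=\frac{v\,du}{w^3}+u\Big(\frac{R^2+v^2}{A^2w}+\frac{v^2}{Aw^3}\Big)dv .
$$
The sum of these two forms is $(v\,du-u\,dv)/w^3$, and the second form is exact. By (2),
$$v\,du-u\,dv=P\,du=-qPx^{-b/2-1}dx.$$
Since $w^2=x^{-b}(G-p^2)$, we obtain
$$
\Theta'(R)=-q\oint\frac{Px^\beta\,dx}{(G-p^2)^{3/2}} .
$$
For $c$ near $p^2$ we also have $2\tau(c)=\oint Px^\beta(G-c)^{-1/2}dx$. Differentiating in $c$ gives the claim. ∎

**Lemma 5.** *If $\beta\ge0$, then $\tau'(c)>0$ for all $0<c<G_*$.*

*Proof.* In Steps 1–4, primes denote derivatives in $x$.

**Step 1: a family of quadratics.** Since $v=qP+p\lambda$, we may write
$$
Q:=R^2-vP=R^2-qP^2-p\lambda P,\qquad D:=R^2+qP^2>0 .
$$
From $2q=bp$ and (2) we get
$$G'=bx^\beta Q .$$
So on $I$ the function $Q$ has the sign of $x_*-x$.

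For $\varepsilon\in\mathbb R$ let $\Pi=P+\varepsilon Q$. Then
$$
\Pi'Q-\Pi Q'=D,\qquad D\,\Pi''-D'\,\Pi'+D''\,\Pi=0 . \tag{4}
$$
The first identity is $Q-PQ'=D$. The second is linear in $\Pi$, and direct substitution verifies it for $P$ and for $R^2-qP^2$.

**Step 2: the choice of $\varepsilon$.** At $x_*$ the equation $Q=0$ gives $pxv=R^2-v^2>0$. Hence at that point $v>0$, $P>0$ and $Q'=-D/P\neq0$. Thus $\Pi(x_*)=P(x_*)>0$ for every $\varepsilon$, while $\Pi'(x_*)$ takes every real value as $\varepsilon$ varies. Fix $\varepsilon$ so that
$$
F=\frac{x^\beta\,\Pi^3}{D}
$$
satisfies $F'(x_*)=0$.

On each side of $x_*$ we have $(\Pi/Q)'=D/Q^2>0$. Together with the sign of $Q$, this shows that $I_+=\{x\in I:\Pi(x)>0\}$ is an interval containing $x_*$.

**Step 3: on $I_+$, the derivative $F'$ has the sign of $x_*-x$.** Put $\mu=\beta/x$ and $\nu=D'/D=2qP/D$. At any critical point of $F$ in $I_+$, the equation $(\log F)'=0$ and (4) give
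$$
\frac{\Pi'}{\Pi}=\frac{\nu-\mu}{3},\qquad \frac{\Pi''}{\Pi}=\frac{\nu(\nu-\mu)}3-\frac{D''}{D}.
$$
At such a point, therefore,
$$
\begin{aligned}
(\log F)''&=-\frac\beta{x^2}+3\frac{\Pi''}{\Pi}-3\Big(\frac{\Pi'}{\Pi}\Big)^2-\frac{D''}D+\nu^2\\
&=-\frac{\beta}{x^2}-\frac{4D''}{D}+\frac{5\nu^2-\mu\nu-\mu^2}{3}.
\end{aligned}
$$
Inserting $D''=2q$ and completing the square gives
$$
-3(\log F)''=\frac{3\beta}{x^2}+\Big(\frac\beta x+\frac{qP}{D}\Big)^2+\frac{24qR^2+3q^2P^2}{D^2}>0 . \tag{5}
$$
This is the only use of the hypothesis $\beta\ge0$. By (5), every critical point of $F$ in the interval $I_+$ is a strict local maximum. So $x_*$ is the only one, which proves the claim.

**Step 4: a positive function.** We claim that
$$
H:=2(G_*-G)-\frac{b\,x^\beta\,\Pi\,Q^2}{D}>0\qquad\text{on } I\setminus\{x_*\}.
$$
This is clear where $\Pi\le0$. On $I_+$ we have $H=2(G_*-G)-bF\,(Q/\Pi)^2$, and $(Q/\Pi)'=-D/\Pi^2$ by (4). Hence
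$$
H'=-2bx^\beta Q-bF'\frac{Q^2}{\Pi^2}+2bF\frac{QD}{\Pi^3}=-bF'\frac{Q^2}{\Pi^2}.
$$
By Step 3, $H'$ has the sign of $x-x_*$ on $I_+$. Since $H(x_*)=0$, the claim follows.

**Step 5: conclusion.** The function $z=\operatorname{sgn}(x-x_*)\sqrt{G_*-G}$ is an analytic coordinate on $I$, and $2z\,dz=-bx^\beta Q\,dx$. Put $\Gamma=-z\Pi/Q$. This is analytic in $z$, because $Q$ has a simple zero at $x_*$. For $z\ne0$,
$$
z\frac{d\Gamma}{dz}=-\frac{z\Pi}{Q}+\frac{2z^3D}{bx^\beta Q^3}=\frac{z\,D\,H}{b\,x^\beta Q^3}<0, \tag{6}
$$
since $z$ and $Q$ have opposite signs.

The integral of $x^\beta Q\,(G-c)^{-1/2}=\frac2b\big(\sqrt{G-c}\,\big)'$ over $\{G>c\}$ is zero. So we may replace $P$ by $\Pi$ in the definition of $\tau$. With $\eta=\sqrt{G_*-c}$,
$$
\tau(c)=\frac2b\int_{-\eta}^{\eta}\frac{\Gamma(z)\,dz}{\sqrt{\eta^2-z^2}}=\frac2b\int_{-\pi/2}^{\pi/2}\Gamma(\eta\sin t)\,dt .
$$
By (6), $d\tau/d\eta<0$. Hence $d\tau/dc>0$. ∎

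## 4. Proofs of Theorems A and B

**Proof of Theorem A.** By Theorem 3, the positive function $\Theta$ is strictly decreasing, so it has a limit at infinity. By Lemma 2(b), that limit is $\pi$. With Lemma 2(a), it follows that
$$\Theta:(R_0,\infty)\to(\pi,2\pi\sigma)$$
is an analytic diffeomorphism. Lemma 1 now gives the classification. Finally, $\frac12<\frac mn<1$ forces $m\ge2$, so no non-circular solution is embedded. ∎

For $p=1/2$, our $R$ is the parameter $\xi$ of [MP], and $x_+$ is their $e_1$. Their regularized jump function measures the same rotation in the opposite sense: $\widehat\Psi_\lambda=2\pi-\Theta$. It is therefore an increasing analytic diffeomorphism onto $(2\pi(1-\sigma),\pi)$, as conjectured in [MP, Remark 3.4].

**Proof of Theorem B.** The hypothesis holds for large $\lambda$, because $\kappa_0\to0$ as $\lambda\to\infty$. By Lemma 2(b), for large $R$,
$$\lim_{S\to\infty}\int_R^S(\Theta(t)-\pi)\,dt=\delta(R)\in(0,\infty).$$
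Hence $\Theta(R_1)>\pi$ for some $R_1$, and $\liminf_{R\to\infty}\Theta(R)\le\pi$. Also $\Theta(R)\to2\pi\sigma<\pi$ as $R\downarrow R_0$.

By continuity, $\Theta$ takes every value in $(2\pi\sigma,\pi]$, including $2\pi/n$ for $2\le n<1/\sigma$. It also takes every value in $(\pi,\Theta(R_1))$ on both sides of $R_1$. Lemma 1 gives both assertions. ∎

**Remark.** For $\lambda=0$, Theorem A holds for all $p\in(0,1)$, as conjectured in [GPT, Remark 3.3]. Indeed, the polar curve $N$ has curvature $1/\kappa$ and length element $\kappa\,ds$. It is a $(q,0)$-elastica with the roles of $u$ and $v$ exchanged and with the same vector $J$. The two period maps thus agree modulo $2\pi$. Both are continuous and tend to $\sqrt2\,\pi$ at $R_0$, so they are equal. Since $\min(p,q)\le 2/3$, Theorem 3 applies. This is the case related to Otsuki's theorem in [MORS].

## 5. The spherical affine isoperimetric inequality

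Write $|\cdot|$ for volume in the appropriate dimension, $\varpi=|\mathbb S^{d-1}|$, and $B^d$ for the Euclidean unit ball. Let $\langle f\rangle$ denote the mean of $f$ over $\mathbb S^{d-1}$. We use the following known facts.

**(F1)** Every convex body $K\subset\mathbb S^d$ has an interior point $o$ with two properties. First, $K$ lies in the open hemisphere centred at $o$. Second, the central projection $M\subset o^\perp\cong\mathbb R^d$ of $K$ has its centroid at the origin. See [GHS] or [BW2, Theorem 2.1].

**(F2)** (Blaschke–Santaló inequality; see [S].) If a convex body $M\subset\mathbb R^d$ has its centroid at the origin, then $|M|\,|M^\circ|\le|B^d|^2$.

**(F3)** (See [S].) Let $M\subset\mathbb R^d$ be a convex body with the origin in its interior and with radial function $\rho$. At almost every $y\in\partial M$, let $\mathbf n$ be the outer unit normal, $h=y\cdot\mathbf n$, and $k$ the generalized Gauss curvature. Then, for continuous $f$,
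$$
\int_{\partial M}f(|y|)\,h\,\mathrm d\mathcal H^{d-1}=\varpi\,\langle f(\rho)\rho^d\rangle,\qquad \int_{\partial M}k\,h^{-d}\,\mathrm d\mathcal H^{d-1}\le d\,|M^\circ| .
$$
The second relation holds because the Gauss map carries $k\,\mathrm d\mathcal H^{d-1}$ to a measure dominated by spherical Lebesgue measure.

**(F4)** (Needed only for $\alpha>\frac1{d+1}$.) Let $K^*$ be the spherical polar body of $K$. Then
$$\mathcal B_1(K)\le|\partial K^*|\le|\partial C_K^*|=\mathcal B_1(C_K).$$
The first inequality follows by Fatou's lemma from the bound $\mathcal B_\alpha(K)\le|\partial K^*|^\alpha|\partial K|^{1-\alpha}$ of [BW2]. For $d=2$ the second is an equality, since $|\partial K^*|=2\pi-|K|$. For $d\ge3$ it is the dual isoperimetric inequality [BW2, Proposition 3.2]. That inequality is stated for bodies of class $C^2_+$ and extends to all convex bodies by Hausdorff continuity of both sides.

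### Proof of Theorem C

**The exponent $\alpha=1/(d+1)$.** Take $o$ and $M$ from (F1). A point $y\in\partial M$ corresponds to $(y,1)/\sqrt{1+|y|^2}\in\partial K$, where the unit normal is $(\mathbf n,-h)/\sqrt{1+h^2}$. At points of twice differentiability, the second fundamental form of $\partial K$ is that of $\partial M$ divided by $\sqrt{(1+|y|^2)(1+h^2)}$. The area element and the curvature are
$$
\mathrm dA=\frac{(1+h^2)^{1/2}}{(1+|y|^2)^{d/2}}\,\mathrm d\mathcal H^{d-1},\qquad
\mathcal K=k\Big(\frac{1+|y|^2}{1+h^2}\Big)^{\frac{d+1}2}. \tag{7}
$$
Consequently
$$
\mathcal B_{1/(d+1)}(K)=\int_{\partial M}k^{\frac1{d+1}}(1+|y|^2)^{-\frac{d-1}2}\,\mathrm d\mathcal H^{d-1}.
$$

We split the integrand into three factors:
$$
k^{\frac1{d+1}}(1+|y|^2)^{-\frac{d-1}2}
=\Big(\frac{k}{h^{d}}\Big)^{\frac1{d+1}}\cdot h^{\frac1{d(d+1)}}\cdot\Big(\frac{h}{(1+|y|^2)^{d/2}}\Big)^{\frac{d-1}{d}} .
$$
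The powers of $h$ cancel, and the three outer exponents add up to $1$.

Write $\rho=\tan\theta$, so that $\theta:\mathbb S^{d-1}\to(0,\pi/2)$ is the spherical radial function of $K$ about $o$. Put
$$X=\langle\tan^d\theta\rangle=|M|/|B^d|,\qquad Y=\langle\sin^d\theta\rangle .$$
By (F2), $d\,|M^\circ|\le\varpi/X$. Hölder's inequality and (F3) now give
$$
\mathcal B_{1/(d+1)}(K)\le\Big(\frac{\varpi}{X}\Big)^{\frac1{d+1}}(\varpi X)^{\frac1{d(d+1)}}(\varpi Y)^{\frac{d-1}d}
=\varpi\,X^{-\frac{d-1}{d(d+1)}}\,Y^{\frac{d-1}{d}} . \tag{8}
$$

Let $a<\pi/2$ be the radius of $C_K$, and let $j(t)=d\int_0^t\sin^{d-1}s\,\mathrm ds$. The condition $|K|=|C_K|$ says that $\langle j(\theta)\rangle=j(a)$. On $(0,\pi/2)$,
$$
\frac{\mathrm d(\tan^dt)}{\mathrm dj}=\frac1{\cos^{d+1}t},\qquad \frac{\mathrm d(\sin^dt)}{\mathrm dj}=\cos t .
$$
So, as functions of $j$, $\tan^d t$ is strictly convex and $\sin^d t$ is strictly concave. Jensen's inequality gives
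$$X\ge\tan^da,\qquad Y\le\sin^da,$$
and both inequalities are strict unless $\theta$ is constant. Substituting in (8),
$$
\mathcal B_{1/(d+1)}(K)\le\varpi\,(\sin a)^{d-1}(\cot a)^{\frac{d-1}{d+1}}=\mathcal B_{1/(d+1)}(C_K).
$$
Equality forces $\theta$ to be constant, so that $K$ is a ball.

**Larger exponents.** Write $\alpha=\frac{t}{d+1}+(1-t)$ with $0<t<1$. By Hölder's inequality, the case just proved, and (F4),
$$
\mathcal B_\alpha(K)\le\mathcal B_{1/(d+1)}(K)^t\,\mathcal B_1(K)^{1-t}
\le\mathcal B_{1/(d+1)}(C_K)^t\,\mathcal B_1(C_K)^{1-t}=\mathcal B_\alpha(C_K).
$$
Equality forces equality for the exponent $1/(d+1)$, so again $K$ is a ball.

**Smaller exponents.** Let $0<\alpha<1/(d+1)$, and let $E$ be a centred ellipsoid with $|E|=|B^d|$ that is not a ball. Its curvature is $k=h^{d+1}$. Regarding $h$ as a function of the normal, we have $\langle h^{-d}\rangle=|E^\circ|/|B^d|=1$. Since $(d+1)(1-\alpha)>d$, Jensen's inequality gives
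$$
\int_{\partial E}k^\alpha\,\mathrm d\mathcal H^{d-1}=\varpi\,\langle h^{-(d+1)(1-\alpha)}\rangle>\varpi .
$$
Let $K_t$ be the spherical body whose central projection is $tE$. By (7), $t^{-(d-1)(1-\alpha)}\mathcal B_\alpha(K_t)$ tends to the integral above as $t\to0$. The radius of $C_{K_t}$ is asymptotic to $t$, so the same expression for $C_{K_t}$ tends to $\varpi$. Hence the inequality fails for small $t$. ∎

### Proof of Corollary D

A simple closed curve with $\kappa>0$ bounds a convex body $K$. The boundary of $K^*$ is the polar curve $N$, which has curvature $1/\kappa$ and length element $\kappa\,ds$. Hence
$$\int\kappa^p\,ds=\mathcal B_{1-p}(K^*),$$
and the Gauss–Bonnet formula gives $|K^*|=2\pi-L$.

The disc $C_{K^*}$ therefore has radius $a$ with $2\pi\cos a=L$, and
$$\mathcal B_{1-p}(C_{K^*})=2\pi(\sin a)^p(\cos a)^{1-p}=L^{1-p}(4\pi^2-L^2)^{p/2}.$$
For $p\le2/3$, apply Theorem C to $K^*$ with $d=2$ and $\alpha=1-p\ge1/3$. For $p>2/3$, the boundaries of the bodies $K_t^*$ with $t$ small are counterexamples. ∎

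## References

[BHLL] B. Basit, S. Hoehner, Z. Lángi, J. Ledford, *Steiner symmetrization on the sphere*, arXiv:2406.10614.

[BW1] F. Besau, E. M. Werner, *The spherical convex floating body*, Adv. Math. 301 (2016), 867–901.

[BW2] F. Besau, E. M. Werner, *The $L_p$-floating area, curvature entropy, and isoperimetric inequalities on the sphere*, arXiv:2411.01631.

[GHS] F. Gao, D. Hug, R. Schneider, *Intrinsic volumes and polar sets in spherical space*, Math. Notae 41 (2003), 159–176.

[GPT] A. Gruber, Á. Pámpano, M. Toda, *Instability of closed $p$-elastic curves in $\mathbb S^2$*, arXiv:2209.11597.

[MORS] S. Montaldo, C. Oniciuc, A. Ratto, A. Siffert, *Cohomogeneity one biconservative hypersurfaces in Euclidean spaces and spheres*, arXiv:2611.41089.

[MP] E. Musso, Á. Pámpano, *Closed $1/2$-elasticae in the $2$-sphere*, arXiv:2204.01096.

[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

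[Sch] R. Schaaf, *A class of Hamiltonian systems with increasing periods*, J. Reine Angew. Math. 363 (1985), 96–109.

[YQ] Y. Yang, C. Qu, *Equi-centro-affine extremal hypersurfaces in ellipsoid*, arXiv:2501.18127.
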